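\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\heat}{\mathcal H}

\begin{document}

\title[Blowups of star-shaped flows]{Convex blowups of star-shaped mean curvature flow by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Smoczyk for surfaces, Lin proved in 2015 that the mean curvature flow of a star-shaped hypersurface in $\R^{n+1}$ has convex blowup limits. We give a simpler proof, valid at all singular times and for the wider class of initial data considered there. It needs no elliptic regularization, no Brakke-type regularity theorem, and none of the structure theory of mean convex flows. The arrival time is shown to have Lipschitz gradient, and its blowups have convex superlevel sets by the strong maximum principle and Gronwall's inequality along lines.
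\end{abstract}

\maketitle

\section{Introduction}
A closed hypersurface moving by mean curvature becomes singular in finite time, and one wants to know its shape where the curvature is large. In the mean convex case, White \cite{Wh00,Wh03,Wh15} and Huisken-Sinestrari \cite{HS} showed that the blowup limits are convex. Haslhofer-Kleiner \cite{HK} later found a shorter route, starting from the noncollapsing estimate of Andrews \cite{An}.

On a star-shaped hypersurface the mean curvature may change sign. Smoczyk \cite{Sm} noticed that $\ip x\nu+2tH$ stays positive, and deduced convexity of blowups for surfaces. Huisken-Sinestrari \cite[Rem.~3.8]{HS} remarked that their integral method applies in all dimensions. Lin \cite{Lin} proved a local curvature estimate, a convexity estimate and a blowup theorem for the level set flow. That proof uses weighted one-sided minimization, White's local regularity theorem \cite{Wh05} and elliptic regularization, and then invokes the global convergence and structure theorems of \cite{HK}. One can also regard the rescaled flow as mean convex with respect to an ambient vector field. The structure theorem for such flows, stated by Hershkovits-White \cite{HW}, is a modification of the full theory of White and Haslhofer-Hershkovits \cite{HH}.

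We prove Lin's theorems without any of these tools. In Section~\ref{sec_prelim} we approximate the level set flow by periodic graphs with explicit initial data. These have no boundary and never become singular, so one argument covers all times. In Section~\ref{sec_main} we prove the local curvature estimate (Theorem~\ref{thm_local}), the convexity estimate (Theorem~\ref{thm_convex}) and the main result, the blowup theorem (Theorem~\ref{thm_blowup}). Apart from the definition and basic properties of the level set flow, these rest only on maximum principles and classical parabolic estimates. In Section~\ref{sec_sing} we deduce the results on tangent flows and the singular set. Only there do we use the monotonicity formula and the work of Colding-Minicozzi.

There are two further simplifications. First, a flat noncollapsed flow is a graph by a direct two-point argument (Lemma~\ref{lem_graph}), which replaces both the area comparison and the local regularity theorem. Second, we blow up the arrival time instead of the hypersurfaces. Global limits then exist by Arzel\`a-Ascoli, and two short arguments (Proposition~\ref{prop_convex} and Lemma~\ref{lem_max}) replace the global convergence theorem.

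Several ideas are borrowed. Approximation by graphs in one more dimension comes from Evans-Spruck \cite{ES}; see also S\'aez-Schn\"urer \cite{SS}. Theorem~\ref{thm_nc} is Andrews' argument \cite{An,ALM} with a drift term. The second case in Lemma~\ref{lem_graph} is the method of Ishii-Lions \cite{IL} and Andrews-Clutterbuck \cite{AC}. The comparison with balls in Proposition~\ref{prop_u} and the extremal argument for $\lambda_1/H$ follow \cite{HK,Wh03}. For mean convex flows, Colding-Minicozzi \cite{CM16} obtained the Hessian bound for the arrival time as a consequence of the structure theory; here it comes first.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation and terminology}
Let $K_0\subset\R^{n+1}$ be a smooth compact domain and $K_t$ its level set flow \cite{ES,CGG,Il94}. We write $\nu$ for the outward normal, $A$ for the second fundamental form and $\lambda_1\le\dots\le\lambda_n$ for the principal curvatures, so that balls have $H>0$. Put $P(p,t,r)=B(p,r)\times(t-r^2,t]$. As in \cite{HK}, for $p\in\D K_t$ we let $H(p,t)$ be the infimum of the mean curvatures at $p$ of smooth domains in $K_t$ whose boundary contains $p$, with $\inf\emptyset=+\infty$. At smooth points this is the usual mean curvature. Finally,
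\[
\Delta_1w=\Delta w-|Dw|^{-2}D^2w(Dw,Dw).
\]

\subsection{Star-shapedness and noncollapsing}
We assume that $a_1\ip x\nu+a_2H>0$ on $\D K_0$ for some constants $a_1,a_2\ge0$. The star-shaped case is $a_2=0$. By compactness we may increase $a_2$ slightly, so $K_0$ satisfies the following definition for some $\beta\ge1$.

\begin{definition}
$K_0$ is \emph{$\beta$-admissible} if $K_0\subset B(0,\beta)$, every boundary point has interior and exterior tangent balls of radius $1/\beta$, and
\[
H+a\ip x\nu\ge1/\beta\quad\text{on }\D K_0,\qquad\text{for some }a\in[0,\beta].
\]
\end{definition}

From now on $K_0$ is $\beta$-admissible, and positive constants $c,C,\dots$ depend only on $n$ and $\beta$. In the star-shaped case $\beta$ is controlled by the two constants used in \cite{Lin}: they bound the diameter and curvature from above, and the radii of the balls and $\ip x\nu$ from below.

Set $\ell(t)=\sqrt{1+2at}$, $\tau=\int_0^t\ell^{-2}$ and $\tilde K_\tau=K_t/\ell(t)$. This rescaled flow has inward speed $H+a\ip x\nu$ and level set equation
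\begin{equation}\label{eq_lsf}
w_\tau=\Delta_1w+a\ip x{Dw}.
\end{equation}
With $T=\beta^2+2$, comparison with a ball gives $\tilde K_\tau=\emptyset$ for $\tau\ge T-2$. In particular $1\le\ell\le C$ until extinction. By short-time existence \cite{Ec}, there is $\sigma=\sigma(n,\beta)>0$ such that the flow is smooth and
\begin{equation}\label{eq_short}
|\nabla^lA|\le C_l\,t^{-l/2}\qquad\text{while }\tau\le2\sigma .
\end{equation}

Choose a smooth function $\psi$, positive exactly on $\Int K_0$ and with $\|\psi\|_{C^2}\le C$, as follows. It equals the signed distance within distance $1/(4\beta)$ of $\D K_0$, satisfies $|\psi|\ge1/(4\beta)$ elsewhere, and is constant outside $B(0,2\beta)$. Let $V_0$ be the vector field $ax$, cut off between $B(0,2\beta)$ and $B(0,3\beta)$. Extend both with period $8\beta$ in each variable. For $0<\eps\le1$ consider
\[
\Omega_0=\{(x,z)\in\R^{n+1}\times\R:\ \eps\sinh z\le\psi(x)\},\qquad\Sigma_0=\D\Omega_0 .
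\]
The defining function $\eps\sinh z-\psi$ has gradient $(-D\psi,\sqrt{\eps^2+\psi^2})$ on $\Sigma_0$, of length between $c$ and $C$. Its Hessian is bounded within distance one of $\Sigma_0$. By Taylor's formula,
\begin{equation}\label{eq_initial}
|A|\le C,\qquad|\ip{Q-P}{\nu(P)}|\le C|Q-P|^2\qquad(P,Q\in\Sigma_0).
\end{equation}
The vertical component $\nu_z>0$ is comparable to $\sqrt{\eps^2+\psi^2}$. Where it is small, $x$ is close to $\D K_0$, and $\nu$ and $H$ differ by $O(\nu_z)$ from their values for $\D K_0$ at the nearest point. Hence $H+\ip{V_0}\nu\ge1/\beta-b\nu_z$ on all of $\Sigma_0$, for some $b=b(n,\beta)$. Put
\[
V=(V_0,b),\qquad\Phi=H+\ip V\nu,
\]
so that $\Phi\ge1/\beta$ on $\Sigma_0$.

Let $\Omega_\tau=\{z\le f(x,\tau)\}$ evolve from $\Omega_0$ with inward speed $\Phi$, that is,
\[
f_\tau=\Big(\delta_{ij}-\frac{f_if_j}{1+|Df|^2}\Big)f_{ij}+\ip{V_0}{Df}-b .
\]
Differentiating shows that $\sup|Df|$ grows at most exponentially. So there is a smooth periodic solution for all time \cite{Li}. Write $\Sigma_\tau=\D\Omega_\tau$.

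We let points of $\Sigma_\tau$ move with velocity $-H\nu-V$, and put $\heat=\D_\tau-\Delta$. The standard evolution equations for the position $X$, the normal, the speed and the curvature are
\begin{equation}\label{eq_evol}
\begin{aligned}
\heat X&=-V,&\heat\nu&=|A|^2\nu+\big((DV)^t\nu\big)^\top,\\
\heat\Phi&=\big(|A|^2-\ip{D_\nu V}\nu\big)\Phi,\quad&\heat|A|&\le|A|^3+C|A|+C,
\end{aligned}
\end{equation}
the last where $A\ne0$. For a function of two points $P,Q\in\Sigma_\tau$, choose orthonormal tangent bases $e_i$ at $P$ and $\bar e_i$ at $Q$. Let $\nabla_i$ denote the derivative as both points move along geodesics with velocities $e_i,\bar e_i$, and put $\heat=\D_\tau-\sum\nabla_i^2$. On functions of one point this is the previous operator.

\begin{theorem}[Noncollapsing, cf.\ \cite{An}]\label{thm_nc}
There is $\Lambda=\Lambda(n,\beta)\ge1$ such that for $0\le\tau\le T$ we have $\Phi\ge c$ and
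\begin{equation}\label{eq_nc}
|\ip{Q-P}{\nu(P)}|\le\tfrac\Lambda2\,\Phi(P)\,|Q-P|^2\qquad(P,Q\in\Sigma_\tau).
\end{equation}
Equivalently, $\Omega_\tau$ has interior and exterior balls of radius $1/(\Lambda\Phi)$.
\end{theorem}

\begin{proof}
By \eqref{eq_evol}, the maximum principle applied to $\Phi$ and then to $|A|/\Phi$ gives $\Phi\ge c$ and $|A|\le C\Phi$. For either sign, $N=\pm\nu/\Phi$ satisfies
\[
\heat N=(DV)^tN+2\sum(\nabla_i\log\Phi)\nabla_iN .
\]
Put $E=Q-P$ and $Z=\frac k2|E|^2-\ip E{N(P)}$, where $k=k_0e^{k_1\tau}$. For large $k_0$ we have $|A|<k\Phi$. Then $Z>0$ for $P\ne Q$ whenever $|E|$ is small or large, and also at $\tau=0$ by \eqref{eq_initial}. If $Z$ does not stay positive, then by periodicity it has a first zero with $E\ne0$. There $\heat Z\le0$.

Let $w=E/|E|$ and let $R$ be the reflection in $w^\perp$. Since $Z=0$, we have $N-kE=RN$. This vector is normal at $Q$, because $Z$ is minimal in $Q$. So we may take principal directions $e_i$ at $P$ and $\bar e_i=Re_i$. Minimality in $P$ gives
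\begin{equation}\label{eq_first}
\ip E{\nabla_iN}=-kE_i,\qquad E_i:=\ip E{e_i}.
\end{equation}
Written out, this is $\ip EN\nabla_i\log\Phi=(k\pm\lambda_i/\Phi)E_i$. As $\ip EN>0$, it follows that $E_i\nabla_i\log\Phi\ge0$. Also $\nabla_iE=-2\ip w{e_i}w$, so \eqref{eq_first} gives $k|\nabla_iE|^2=2\ip{\nabla_iE}{\nabla_iN}$. These two terms cancel in $\heat Z$, leaving
\begin{align*}
\heat Z&=\tfrac{k'}2|E|^2-k\ip E{V(Q)-V(P)}+\ip N{V(Q)-V(P)-DV(P)E}\\
&\qquad+2k\sum E_i\nabla_i\log\Phi\ \ge\ \big(\tfrac12k_1k-Ck-C\big)|E|^2 .
\end{align*}
This is positive for large $k_1$, a contradiction. Take $\Lambda=k(T)$.
\end{proof}

\subsection{The arrival time}
Since $\Phi>0$, the domains $\Omega_\tau$ shrink. Define $U_\eps=\tau$ on $\Sigma_\tau$ for $0\le\tau\le T$, extended by $0$ outside $\Omega_0$ and by $T$ in $\Omega_T$. This function is nonincreasing in $z$. Between $\Sigma_0$ and $\Sigma_T$ it is smooth, with
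\[
|DU_\eps|=1/\Phi\le C,\qquad-\Delta_1U_\eps-\ip V{DU_\eps}=1 .
\]
Take a locally uniform limit along a sequence $\eps\to0$, and then let $z\to+\infty$. We obtain a $C$-Lipschitz function $u(x)$. By a diagonal argument, it is a locally uniform limit of vertical translates of the $U_\eps$. It vanishes outside $\Int K_0$ and its periodic copies, and we discard the copies.

\begin{lemma}\label{lem_arrival}
For $\tau>0$ we have $\tilde K_\tau=\{u\ge\tau\}$ and $\D\tilde K_\tau=\{u=\tau\}$.
\end{lemma}

\begin{proof}
We use three standard facts \cite{ES,CGG}. Viscosity solutions are stable under locally uniform limits. A continuous nondecreasing function of a solution of \eqref{eq_lsf} is a solution. If $w$ is a compactly supported solution and $\delta>0$, then $\{w\ge\delta\}$ is the rescaled level set flow of its initial slice.

By stability, $u$ is a viscosity solution of
\begin{equation}\label{eq_u}
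-\Delta_1u=1+a\ip x{Du}
\end{equation}
in $\Int K_0\cap\{u<T\}$. Testing with constants shows that it has no local minimum there. In particular $u>0$ in $\Int K_0$. The function $w=\min\{(u-\tau)_+,1\}$ solves \eqref{eq_lsf} for $0<\tau<T-1$, since it is locally constant where $u\in\{0,T\}$. So for $0<\delta<1$ the flow of $\{u\ge\delta\}$ is $\{u\ge\tau+\delta\}$.

As $\{u\ge\delta\}\subset K_0$, we get $\{u>\tau\}\subset\tilde K_\tau$, and hence $u\le T-2$. The space-time track is closed, so $\{u\ge\tau\}\subset\tilde K_\tau$. Conversely, for small $\delta'>0$ the compact set $\tilde K_{\delta'}$ lies in $\Int K_0$, hence in some $\{u\ge\delta\}$. Thus $\tilde K_\tau\subset\{u>\tau-\delta'\}$, and we let $\delta'\to0$. The second identity holds because $u$ has no positive local minimum.
\end{proof}

\section{Main estimates and consequences}\label{sec_main}
All results of this section concern the level set flow, for all time.

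\subsection{Local curvature estimate}

\begin{theorem}[Local curvature estimate]\label{thm_local}
There are $\rho>0$ and $C_l<\infty$, depending only on $n$ and $\beta$, such that the following holds. If $p\in\D K_t$, $r^2\le t$ and $H(p,t)\le r^{-1}$, then the flow is smooth in $P(p,t,\rho r)$ and $|\nabla^lA|\le C_lr^{-l-1}$ there.
\end{theorem}

The main step is the following lemma. We write points of $\R^{n+2}$ as $(y,h)\in\R^{n+1}\times\R$, in any orthonormal coordinates.

\begin{lemma}[Flat implies graphical]\label{lem_graph}
For every $\Lambda\ge1$ there is $\delta>0$ with the following property. Let $\Sigma_\tau=\D\Omega_\tau$, $-2\le\tau\le0$, be a smooth flow with inward speed $\Phi=H+\ip V\nu$, where $|V|\le\delta$. Assume \eqref{eq_nc}, and assume that within the box $\{|y|<3,\ |h|<1\}$,
\[
\{h<-\delta\}\subset\Omega_\tau\subset\{h\le\delta\}.
\]
Then for $\tau\ge-1$, the part of $\Sigma_\tau$ in the box over $\{|y|\le1\}$ is a graph with slope at most one.
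\end{lemma}

\begin{proof}
Let $\gamma=1/(6(n+1)\Lambda)$, and take $\delta$ much smaller than $\gamma$. Fix $|y_0|\le1$ and $\tau_0\in[-1,0]$. A \emph{configuration} consists of a time $\tau\in[\tau_0-1,\tau_0]$ and two points of the box,
\[
P=(y,h)\in\Omega_\tau,\qquad Q=(\bar y,\bar h)\notin\Int\Omega_\tau,
\]
with $|y-y_0|\le1$ and $d:=|y-\bar y|\le\frac14$. It suffices to show that $h-\bar h\le\gamma d$ whenever $(y,\tau)=(y_0,\tau_0)$. Suppose this fails.

Put $\eta=2\delta(|y-y_0|^2+\tau_0-\tau)$. For $s>0$ define
\[
W(d,s)=s-\gamma d^2+\gamma\cdot\begin{cases}(d^2+s^2)/(2s),&d\le s,\\ d,&d\ge s.\end{cases}
\]
As $s\to0$ this tends to $\gamma(d-d^2)$. So for some $m>0$ there is a configuration with
\[
\Theta:=h-\bar h-W(d,m+\eta)\ge0 .
\]
Always $h-\bar h\le2\delta$ and $W(d,s)\ge s+\frac34\gamma d$. By compactness there is a largest such $m$. For this $m$, the maximum of $\Theta$ is $0$. At a maximum point put $s=m+\eta$. Then $\eta<s\le2\delta$ and $d\le8\delta/(3\gamma)$, so $|y-y_0|<1$, $\tau>\tau_0-1$ and $d<\frac14$. Both $P$ and $Q$ lie on $\Sigma_\tau$, since otherwise we could raise $P$ or lower $Q$.

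\emph{Case 1: $d\le s$.} Fix $P$ and $\tau$. The first formula for $W$ is an upper bound for $W$ at every distance. So near $Q$, the region below the paraboloid
\[
y'\mapsto h-s-\tfrac{\gamma s}2-\gamma\big(\tfrac1{2s}-1\big)|y'-y|^2
\]
lies in $\Omega_\tau$, and the paraboloid passes through $Q$. Its slope there is at most $\gamma$, and $\Phi(Q)\le(n+1)\gamma/s+\delta$. Since $s\le h-\bar h\le(1+\gamma)s$, we have $\ip{P-Q}{\nu(Q)}\ge s/2$ and $|P-Q|^2\le3s^2$. Now \eqref{eq_nc} gives
\[
1\le3\Lambda\big((n+1)\gamma+\delta s\big)=\tfrac12+3\Lambda\delta s,
\]
which is false.

\emph{Case 2: $d>s$.} Near the maximum, $\Theta=h-\bar h-\omega(d)-m-\eta$, with $\omega(d)=\gamma(d-d^2)$. Let $e=(y-\bar y)/d$. By the first derivative test, $(-\omega'e,1)$ is normal at $Q$ and $(-\omega'e-D\eta,1)$ is normal at $P$. Choose $\bar e_1$ parallel to $(e,\omega')$, and the other $\bar e_i$ horizontal and orthogonal to $e$. Then choose
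\[
e_1=-\bar e_1+O(|D\eta|),\qquad e_i=\bar e_i+O(|D\eta|)\quad(i\ge2).
\]
Let $\xi_i$ be the horizontal part of $e_i-\bar e_i$. Then $|\ip{\xi_1}e|\ge1$, and the part $\xi_i^\perp$ orthogonal to $e$ is $O(|D\eta|)$ for every $i$. Also $|D\eta|^2\le8\delta\eta\le8\delta d$. Since $|\heat X|\le\delta$ and the derivatives of $\eta$ are $O(\delta)$, at the maximum we obtain
\[
0\le\heat\Theta\le\omega''\sum\ip{\xi_i}e^2+\frac{\omega'}d\sum|\xi_i^\perp|^2+C\delta\le-2\gamma+C\delta .
\]
This is again false.
\end{proof}

\begin{proposition}\label{prop_u}
In $\{u>\sigma\}$ the function $u$ is $C^{1,1}$ with $|D^2u|\le L$, and it is smooth where $Du\ne0$. Moreover,
\begin{equation}\label{eq_est}
|D^ku|\le C_k|Du|^{2-k}\quad(k\ge2,\ Du\ne0),\qquad\int_{B_r}\frac{dx}{|Du|}\le Lr^n
\end{equation}
for every ball $B_r\subset\{u>\sigma\}$. The constants depend only on $n$ and $\beta$.
\end{proposition}

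\begin{proof}
We prove the corresponding estimates for $U_\eps$. Take $X_0\in\Sigma_{\tau_0}$ with $\sigma\le\tau_0<T$, and let $r=|DU_\eps(X_0)|\le C$. Move $(X_0,\tau_0)$ to the origin, rotate $\nu(X_0)$ to the unit vector $e$ of the $h$-axis, and dilate parabolically by $1/(\rho r)$. Here $\rho>0$ is small, and the constants $C$ will not depend on it. The new flow is defined for $-2\le\tau\le0$. It satisfies \eqref{eq_nc}, $\Phi(0,0)=\rho$ and $|V|\le C\rho$.

Let $R=1/(\Lambda\rho)$. The ball $B(-Re,R)$ lies in $\Omega_\tau$ at time $0$, hence at all earlier times. Put $\xi=-\frac R2e$ and $g(\tau)=\dist(\xi,\Sigma_\tau)\ge R/2$. At a point of $\Sigma_\tau$ nearest to $\xi$ we have $H\le(n+1)/g$, and so $\Phi\le C\rho$. Thus $g'\ge-C\rho$ almost everywhere, and $g(-2)\le R/2+C\rho$. A nearest point $Q$ at time $-2$ lies outside $B(-Re,R)$, so
\[
|Q|^2+R\ip Qe\le C,\qquad|Q|^2+2R\ip Qe\ge0 .
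\]
Hence $|Q|\le C$, $|\ip Qe|\le C\rho$ and $\nu(Q)=(Q-\xi)/g=e+O(\rho)$. The exterior ball at $Q$ has radius at least $c/\rho$. Therefore, within the box of Lemma~\ref{lem_graph},
\[
\{h<-C\rho\}\subset\Omega_\tau\subset\Omega_{-2}\subset\{h\le C\rho\}\qquad(-2\le\tau\le0).
\]
Fix $\rho$ so small that the lemma applies. Near the origin the flow is then a graph $h=\phi(y,\tau)$ with $|D\phi|\le1$. Interior estimates for uniformly parabolic quasilinear equations \cite{Li} bound all derivatives of $\phi$ at the origin. There $\phi_\tau=-\rho$, so solving $h=\phi(y,\tau)$ for $\tau$ bounds all derivatives of the rescaled arrival time. Scaling back gives $|D^kU_\eps(X_0)|\le C_kr^{2-k}$.

Next, $|DU_\eps|^{-1}=\operatorname{div}\nu+\ip V\nu$, where $\nu=-DU_\eps/|DU_\eps|$. By the divergence theorem, its integral over a cylinder $B_r\times(z-r,z+r)$ between $\Sigma_0$ and $\Sigma_T$ is at most $Cr^{n+1}$, since $r\le\beta$. Both estimates pass to the limit, by Arzel\`a-Ascoli and Fatou's lemma.
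\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}]
Note that $r\le C$. By \eqref{eq_short} we may assume $\tau(t)\ge2\sigma$. Let $q=p/\ell(t)$. Since $H(p,t)$ is finite, $\tilde K_\tau$ contains a ball touching its boundary at $q$. Comparison with the flow of this ball shows that $u$ grows at least linearly along the inward radius, so $Du(q)\ne0$. By \eqref{eq_u},
\begin{equation}\label{eq_H}
|Du(q)|^{-1}=\ell(t)H(p,t)+a\ip q\nu\le C/r .
\end{equation}
As $u$ and $Du$ are Lipschitz, $u>\sigma$ and $|Du|\ge cr$ on a ball $B(q,cr)$. The theorem follows from \eqref{eq_est}.
\end{proof}

This proof also identifies the singular points of the flow with the critical points of $u$ in $\{u\ge2\sigma\}$.

\subsection{Convexity estimate}

\begin{theorem}[Convexity estimate]\label{thm_convex}
For every $\eps>0$ there is $\eta=\eta(\eps,n,\beta)<\infty$ such that the following holds. If $p\in\D K_t$, $(\eta r)^2\le t$ and $H(p,t)\le r^{-1}$, then $\lambda_1(p,t)\ge-\eps r^{-1}$.
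\end{theorem}

Let $\A$ be the class of functions $v\colon\R^{n+1}\to\R$ with $L$-Lipschitz gradient which are smooth and solve $\Delta_1v=-1$ where $Dv\ne0$, and which satisfy \eqref{eq_est} on all of $\R^{n+1}$. Where $Dv\ne0$, the sets $\{v\ge t\}$ form a smooth mean curvature flow with $H=1/|Dv|$. By the integral bound, the critical set of $v$ has measure zero.

Let $u_j$ be arrival times of $\beta$-admissible domains. Suppose that $u_j(q_j)\ge2\sigma$, that $\mu_j\to\infty$, and that $\mu_j|Du_j(q_j)|$ is bounded. Put
\begin{equation}\label{eq_blow}
v_j(x)=\mu_j^2\big(u_j(q_j+x/\mu_j)-u_j(q_j)\big).
\end{equation}
The estimates of Proposition~\ref{prop_u} are invariant under this scaling, while the drift in \eqref{eq_u} tends to zero. So a subsequence converges to some $v\in\A$, in $C^1_{\rm loc}(\R^{n+1})$ and smoothly where $Dv\ne0$. In the same way, $\A$ is invariant under these rescalings, and $\{v\in\A:v(0)=0,\ |Dv(0)|=1\}$ is compact.

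\begin{proposition}\label{prop_convex}
Every $v\in\A$ has convex superlevel sets.
\end{proposition}

\begin{proof}
For a unit vector $e\perp Dv$ we have $D^2v(e,e)=-A(e,e)/H$. So the supremum $\kappa$ of $-\lambda_1/H$, over all $v\in\A$ and all noncritical points, is at most $L$. By scaling and compactness it is attained.

Suppose $\kappa>0$. On an extremal flow, $S=A+\kappa H\,\mathrm{Id}$ is nonnegative, satisfies $\D_tS=\Delta S+|A|^2S$, and has a kernel at some point. By Hamilton's strong maximum principle \cite[Sec.~8]{Ha}, its kernel is a nontrivial parallel distribution on an open piece of a slightly earlier slice. The kernel is the eigenspace of $\lambda_1=-\kappa H<0$, whereas $\lambda_n>0$. A plane spanned by a vector in a parallel distribution and a vector orthogonal to it has sectional curvature zero. The Gauss equation then gives $\lambda_1\lambda_n=0$, a contradiction. Thus $D^2v\le0$ on $Dv^\perp$.

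Now fix any unit vector $e$. Its component along $Dv$ has length $|\D_ev|/|Dv|\le1$. Splitting off this component gives
\[
\D_e\D_ev\le\frac{3L}{|Dv|}\,|\D_ev|\qquad\text{where }Dv\ne0 .
\]
By Fubini's theorem, $1/|Dv|$ is locally integrable on almost every line in the direction $e$. On such a line, the Lipschitz function $\varphi=(\D_ev)_+$ satisfies $\varphi'\le3L|Dv|^{-1}\varphi$ almost everywhere. By Gronwall's inequality, once $\varphi$ vanishes it stays zero. So on each segment of the line, $v$ takes its minimum at an endpoint. By continuity this holds for all segments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_convex}]
Otherwise there are $\beta$-admissible flows and points with $(jr_j)^2\le t_j$, $H(p_j,t_j)\le r_j^{-1}$ and $\lambda_1(p_j,t_j)<-\eps r_j^{-1}$. Then $r_j\to0$ and $|A|(p_j,t_j)\to\infty$, so $\tau(t_j)\ge2\sigma$ for large $j$. Let $q_j=p_j/\ell(t_j)$ and $\mu_j=1/|Du_j(q_j)|$. We have $|A|\le C\mu_j$, so $\mu_j\to\infty$, and $\mu_j\le C/r_j$ by \eqref{eq_H}. A subsequence of \eqref{eq_blow} converges smoothly near $0$ to an element of $\A$. Proposition~\ref{prop_convex} gives $\lambda_1(p_j,t_j)\ge-o(1)\mu_j\ge-o(1)r_j^{-1}$, a contradiction.
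\end{proof}

\subsection{Blowup theorem}

\begin{theorem}[Blowup theorem]\label{thm_blowup}
Let $K_t$ be the level set flow of a smooth compact domain with $a_1\ip x\nu+a_2H>0$, where $a_1,a_2\ge0$. Let $p_j\in\D K_{t_j}$ be points at which $H_j=H(p_j,t_j)$ is finite and tends to $\infty$. Then a subsequence of the flows
\[
K^j_t=H_j\big(K_{t_j+t/H_j^2}-p_j\big)
\]
converges in $C^\infty_{\rm loc}$ on $\R^{n+1}\times(-\infty,0]$. The limit has convex time slices and $H>0$. It admits interior and exterior balls of radius $\hat\alpha/H$, where $\hat\alpha=\hat\alpha(n,\beta)>0$.
\end{theorem}

It remains to show that the limit has no singularities before it disappears.

\begin{lemma}\label{lem_max}
Every critical point of $v\in\A$ is a global maximum.
\end{lemma}

\begin{proof}
We first check the comparison with shrinking balls:
\begin{equation}\label{eq_ball}
v\ge t\ \text{ on }B(\xi,R)\quad\Longrightarrow\quad v(x)\ge t+\frac{R^2-|x-\xi|^2}{2n}\ \text{ on }B(\xi,R).
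\end{equation}
By continuity we may assume $Dv(\xi)\ne0$. Let $k>n$. At an interior minimum of $v+|x-\xi|^2/(2k)$ we would have $Dv=(\xi-x)/k$, which forces $Dv\ne0$, and then $\Delta_1v\ge-n/k>-1$. So the minimum is on the boundary, and we let $k\to n$.

Now suppose that $v(0)=0$ and $Dv(0)=0$, but $v(y)>0$ for some $y$. The convex set $K=\{v\ge0\}$ has $y$ in its interior. By \eqref{eq_ball} it has $0$ on its boundary. The function $d(s)=\dist(sy,\D K)$ is concave on $[0,1]$, with $d(1)>0$ and $d(s)\le s|y|$. So $d(s)/s$ tends to some $m\in(0,\infty)$ as $s\to0$.

Fix $\theta>0$. The convex set $\{v\ge-2L\theta^2s^2\}$ contains the balls $B(0,2\theta s)$ and $B(2sy,d(2s))$. Hence it contains $B(sy,\theta s+d(2s)/2)$. By \eqref{eq_ball},
\[
d(s)^2\ge\big(\theta s+\tfrac12d(2s)\big)^2-4nL\theta^2s^2 .
\]
Dividing by $s^2$ and letting $s\to0$ gives $m^2\ge(m+\theta)^2-4nL\theta^2$. This is false for small $\theta$.
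\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_blowup}]
By \eqref{eq_short}, $\tau(t_j)\ge2\sigma$ for large $j$. Take $u_j=u$, $q_j=p_j/\ell(t_j)$ and $\mu_j=\ell(t_j)H_j$ in \eqref{eq_blow}. By the identity in \eqref{eq_H}, $|Dv_j(0)|\to1$. So a subsequence converges to some $v\in\A$ with $v(0)=0$ and $|Dv(0)|=1$. In particular $\sup v>0$, and by Lemma~\ref{lem_max} there are no critical points in $\{v\le0\}$.

By Lemma~\ref{lem_arrival}, $K^j_t=\{x:v_j(\xi_j(x,t))\ge\theta_j(t)\}$, where
\[
\xi_j=\mu_j\Big(\frac{p_j+x/H_j}{\ell(t_j+t/H_j^2)}-q_j\Big),\qquad\theta_j=\mu_j^2\big(\tau(t_j+t/H_j^2)-\tau(t_j)\big).
\]
We have $\xi_j\to x$ and $\theta_j\to t$ smoothly on compact sets. By the implicit function theorem, $K^j_t$ converges smoothly to $\{v\ge t\}$ on $\R^{n+1}\times(-\infty,0]$. These sets are convex by Proposition~\ref{prop_convex}, and $H=1/|Dv|>0$. Since $Dv$ is $L$-Lipschitz, Taylor's formula gives interior and exterior balls of radius $|Dv|/L=1/(LH)$.
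\end{proof}

\section{Size and structure of the singular set}\label{sec_sing}
We finish with the consequences drawn in \cite{Lin}. The first says that all singularities are generic in the sense of \cite{CM12}.

\begin{theorem}[Tangent flows]\label{thm_tangent}
Let $p\in\D K_{t_0}$ with $t_0>0$. The parabolic dilations of the flow about $(p,t_0)$ converge in $C^\infty_{\rm loc}$ on $\R^{n+1}\times(-\infty,0)$. The limit is a static halfspace, or a round shrinking ball or cylinder.
\end{theorem}

\begin{proof}
At regular points this is clear. At a singular point, $q=p/\ell(t_0)$ is critical for $u$. So every sequence of blowups \eqref{eq_blow} at $q$ has a subsequential limit $v\in\A$ with $v(0)=0$ and $Dv(0)=0$. By Lemma~\ref{lem_max}, $\max v=0$, and by \eqref{eq_ball}, $v$ is unbounded below. As in the last proof, the dilated flows converge smoothly for $t<0$ to the convex sets $\{v\ge t\}$. Their boundaries are nonempty and have $H>0$.

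Next we check that the regular parts $M_t$ of $\D K_t$ form a Brakke flow (compare \cite{MS} for the mean convex case). Only times with $\tau\ge2\sigma$ need attention. Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\zeta_\delta(x,t)=\zeta(|Du(x/\ell(t))|/\delta)$. Then $|H|$, $|D\zeta_\delta|$ and $|\D_t\zeta_\delta|$ are all at most $C/|Du|$. By the coarea formula and \eqref{eq_est}, $\iint H^2<\infty$, and
\[
\int\!\!\int_{M_t}\Big(|\D_t\zeta_\delta|+(1+|H|)|D\zeta_\delta|\Big)\le C\int_{\{u\ge2\sigma,\ |Du|\le2\delta\}}\frac{dx}{|Du|}\longrightarrow0
\]
as $\delta\to0$. Multiply test functions and vector fields by $\zeta_\delta$, apply the smooth identities, and let $\delta\to0$. This shows that $M_t$ has weak mean curvature vector $-H\nu$ for almost every $t$, and that Brakke's inequality holds with equality.

By Huisken's monotonicity formula, tangent flows of Brakke flows are self-similar for $t<0$ \cite{Hu90,Il95}. A smooth complete embedded self-shrinker with $H>0$ and polynomial volume growth is a round sphere or cylinder, by Huisken \cite{Hu93} and Colding-Minicozzi \cite[Thm.~0.17]{CM12}. This applies to the convex hypersurface $\{v=-1\}$. Finally, if one tangent flow at a point is a multiplicity one cylinder, then it is the only one \cite{CM15}. So no subsequence is needed.
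\end{proof}

\begin{theorem}[Partial regularity]
The space-time singular set has parabolic Minkowski and Hausdorff dimension at most $n-1$. Its $(n-1)$-dimensional parabolic Hausdorff measure is finite.
\end{theorem}

\begin{proof}
Let $S$ be the critical set of $u$ in $\{u\ge2\sigma\}$. For $q,q'\in S$ we have $|u(q)-u(q')|\le C|q-q'|^2$. So the singular set, with the parabolic metric, is a Lipschitz image of $S$.

For $v\in\A$, the critical set is convex by Proposition~\ref{prop_convex} and Lemma~\ref{lem_max}. It contains no $n$-dimensional disc, since $1/|Dv|$ would not be integrable near such a disc. Hence it lies in an $(n-1)$-plane. Fix $\theta\in(0,1)$. By compactness of the blowups \eqref{eq_blow}, for all sufficiently small $r$ and all $q\in S$, the set $S\cap B(q,r)$ lies within $\theta r$ of an $(n-1)$-plane. It is therefore covered by $C(n)\theta^{1-n}$ balls of radius $\theta r$ centered in $S$. Iterating, and then letting $\theta\to0$, gives the dimension bounds.

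For a flow from a closed embedded hypersurface with only spherical and cylindrical singularities, the singular set lies in finitely many compact Lipschitz submanifolds of dimension at most $n-1$, together with a set of dimension at most $n-2$, all in the parabolic metric \cite{CM16b}. With Theorem~\ref{thm_tangent}, this gives the finiteness of the measure.
\end{proof}

\end{document}
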